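\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Defn[1]{\textbf{#1}}
\newcommand\eps{\varepsilon}
\renewcommand\phi{\varphi}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\vol{\mathrm{V}}
\newcommand\E{\mathrm{E}}
\newcommand\D{\mathrm{D}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Cls[1]{[\![{#1}]\!]}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}

\title{Ehrhart Equivalence and Unimodular Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ehrhart functions, rational polytopes, equidecomposability,
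half-open decompositions, combinatorial positivity}
\subjclass[2020]{52B45, 52B20, 52C07}

\begin{document}

\begin{abstract}
It is shown that two full-dimensional rational polytopes in $\R^d$, $d\ge2$,
have the same Ehrhart function if and only if one can be cut into countably
many relatively open rational simplices that reassemble, by unimodular maps, to
the other. This proves a conjecture of Turner and Wu (2014) and extends it from
polygons to all higher dimensions. The proof rests on a criterion for embedding
one polytope into another with finitely many pieces, obtained by moving
half-open cylinders and cones one at a time. The criterion is also used to show
that Ehrhart-equivalent convex bodies are unimodularly equidecomposable with
finitely many arbitrary pieces, and to classify the combinatorially positive
invariant valuations on rational polytopes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

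A basic feature of the \Defn{Ehrhart function} $\E_A(k):=|kA\cap\Z^d|$,
$k\in\Z_{>0}$, of a bounded set $A\subset\R^d$ is that it survives cutting and
pasting. It is additive on disjoint unions, and it is invariant under the group
$G:=\GL_d(\Z)\ltimes\Z^d$ of \Defn{unimodular maps}. Let a \Defn{cell} be the
relative interior of a rational simplex of any dimension. Following
Kantor~\cite{Kantor}, two sets are \Defn{equidecomposable} if
\begin{equation}\label{eqn:equi}
    A \ = \ \biguplus_{i\in I} C_i
    \qquad\text{and}\qquad
    B \ = \ \biguplus_{i\in I} g_i(C_i)
\end{equation}
for finitely many cells $C_i$ and maps $g_i\in G$. Such sets are
\Defn{Ehrhart equivalent}, that is, $\E_A=\E_B$. In analogy with Hilbert's third
problem, Haase and McAllister~\cite[Question~4.1]{HM} asked whether the converse
holds for rational polytopes.

For \emph{lattice} polytopes it does. This is due to Greenberg~\cite{Greenberg}
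in the plane, to Erbe, Haase, and Santos~\cite{EHS} in dimension three, and to
Liu, Tang, and Tao~\cite{LTT} in general. For \emph{rational} polytopes it does
not: Turner and Wu~\cite{TW} found Ehrhart-equivalent rational triangles that are
distinguished by an invariant of their edges. For a family of such pairs they
also showed that, once an edge is deleted from each triangle, a
decomposition~\eqref{eqn:equi} with infinitely many cells exists. This led them
to the following conjecture, in which polygons need not be convex.

\begin{conj}[{\cite[Sect.~1.3]{TW}}]\label{conj:TW}
Two rational polygons are Ehrhart equivalent if and only if they have a
decomposition~\eqref{eqn:equi} into relatively open simplices, which are not
required to be rational or finite in number.
\end{conj}

The purpose of this paper is to prove Conjecture~\ref{conj:TW} in every
dimension $d\ge2$. Irrational simplices turn out to be unnecessary. We call $A$
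and $B$ \Defn{countably equidecomposable} if~\eqref{eqn:equi} holds with
countably many cells. No exceptional set is allowed, not even one of measure
zero. We write $\vol$ for the volume.

\begin{thm}\label{thm:countable}
Let $d\ge2$ and let $A,B\subset\R^d$ be bounded sets of positive volume that are
countable unions of cells. Then $A$ and $B$ are countably equidecomposable if and
only if $\vol(A)=\vol(B)$ and $\E_A=\E_B$.
\end{thm}

The theorem applies, for instance, to all nonempty bounded open sets. For a finite
union of cells the volume is determined by the Ehrhart function, and we obtain the
following.

\begin{cor}\label{cor:TW}
For $d\ge2$, two finite unions of $d$-dimensional rational polytopes in $\R^d$
are Ehrhart equivalent if and only if they are countably equidecomposable. In
particular, Conjecture~\ref{conj:TW} is true.
\end{cor}

One may instead keep the number of pieces finite and drop the condition on their
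shape. This relaxation also suffices, even for arbitrary \Defn{convex bodies},
by which we mean compact convex sets with nonempty interior.

\begin{thm}\label{thm:finite}
Let $d\ge2$. Two convex bodies $K,L\subset\R^d$ are Ehrhart equivalent if and
only if there are finitely many sets $K_1,\dots,K_s$ and maps
$g_1,\dots,g_s\in G$ with $K=\biguplus_i K_i$ and $L=\biguplus_i g_i(K_i)$.
\end{thm}

The sets $K_i$ come from the axiom of choice, and we claim no regularity for
them. Both theorems fail for $d=1$. As observed in~\cite{EHS}, the intervals
$[\frac15,\frac65]$ and $[\frac25,\frac75]$ are Ehrhart equivalent but meet the
orbit of $\frac15$ in different numbers of points.

Our approach has a parallel in the work of Jochemko and Sanyal~\cite{JS17} on
combinatorial mixed valuations. Building on~\cite{KV}, they prove inequalities
between lattice point counts by partitioning a difference of polytopes into
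\emph{half-open} cylinders. These can be translated and rescaled one at a time,
with no lower-dimensional error terms, and the outcome is membership in a cone of
positive classes in the polytope algebra. We use half-open pieces in the opposite
direction, to pass from inequalities between counts to a partition, and we move
the pieces by shears. Let $\D_n(A)$ be the number of points of $A$ with
denominator exactly $n$. We say that $A$ \Defn{embeds} into $B$ if $A$ is
equidecomposable, with finitely many cells, to a subset of $B$.

\begin{thm}\label{thm:embed}
Let $d\ge2$ and let $A,B\subset\R^d$ be finite unions of cells with
$\vol(A)<\vol(B)$. Assume that for all $n\ge1$
\begin{enumerate}
\item[\rm(a)] $\D_n(A)\le\D_n(B)$, and
\item[\rm(b)] if $\D_n(\cl A)>0$, then $\D_n(\cl\inte B)>0$.
\end{enumerate}
Then $A$ embeds into $B$.
\end{thm}

Condition (a) is clearly necessary, and for polytopes it implies (b). Thus a
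rational polytope $P$ embeds into a rational polytope $Q$ of larger volume if
and only if $\D_n(P)\le\D_n(Q)$ for all $n$.

We prove Theorem~\ref{thm:embed} in Section~\ref{sec:halfopen}. In
Section~\ref{ssec:positive} we restate it in terms of cones and deduce a
counterpart, for rational polytopes, to the discrete Hadwiger theorem
of~\cite{JS18}. Theorems~\ref{thm:countable} and~\ref{thm:finite} are derived in
Section~\ref{sec:decomp}. The results on lattice polytopes quoted above are not
used.

\section{Denominators and polyhedral sets}\label{sec:denom}

From now on $d\ge2$, and $\|\cdot\|$ is the maximum norm. A \Defn{polyhedral
set} is a finite union of cells. Polyhedral sets are closed under finite unions,
intersections, and differences, and under intersection with rational halfspaces.
Each of them is a finite \emph{disjoint} union of cells. Near any point $y$, a
polyhedral set $B$ agrees with a cone with apex $y$. Since $d\ge2$, this has a
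consequence that we use repeatedly:
\begin{itemize}
\item[$(*)$] If $y\in\cl\inte B$ is rational, then $B$ contains any prescribed
number of pairwise disjoint, arbitrarily small $d$-dimensional cells with
vertex $y$.
\end{itemize}

The \Defn{denominator} of $x\in\Q^d$ is the least $n\ge1$ with $nx\in\Z^d$. It is
preserved by $G$. The set $\Sigma_N$ of points of denominator at most $N$ is
closed and discrete. We have $\E_A(k)=\sum_{n\mid k}\D_n(A)$, so by M\"obius
inversion
\[
    \E_A=\E_B \quad\Longleftrightarrow\quad \D_n(A)=\D_n(B)\ \text{ for all } n\ge1.
\]
This gives the necessity of Ehrhart equivalence in Theorems~\ref{thm:countable}
and~\ref{thm:finite}.

An \Defn{embedding} of a polyhedral set $A$ is an injective map $\psi:A\to\R^d$
that agrees with an element of $G$ on each part of some finite partition of $A$
into polyhedral sets. The image $\psi(A)$ is polyhedral, it has the same volume
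and the same numbers $\D_n$ as $A$, and $\psi^{-1}$ is again an embedding.

\begin{lem}\label{lem:denom}
\leavevmode
\begin{enumerate}
\item[\rm(i)] The group $G$ is transitive on the points of denominator $n$.
\item[\rm(ii)] If $A,B$ are polyhedral and $\vol(A)<\vol(B)$, then
$\D_n(A)<\D_n(B)$ for all large $n$. In particular, a nonempty open set contains
points of every sufficiently large denominator.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The group $\GL_d(\Z)$ is transitive on primitive vectors. Hence a point of
denominator $n$ is equivalent to $\frac an e_1$ with $\gcd(a,n)=1$, and thus to
$\frac1n(ae_1+ne_2)$. As $ae_1+ne_2$ is primitive, it is equivalent to
$\frac1ne_1$.

(ii) M\"obius inversion of $\E_A(k)=\vol(A)k^d+O(k^{d-1})$ gives
\begin{equation}\label{eqn:asymp}
    \D_n(A) \ = \ \vol(A)\,n^d\prod_{p\mid n}(1-p^{-d})
    \ + \ O\bigl(n^{d-1}(1+\log n)\bigr),
\end{equation}
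and the product over the primes $p\mid n$ is at least $1/\zeta(2)$.
\end{proof}

\section{Half-open decompositions and embeddings}\label{sec:halfopen}

A linear functional $\ell$ is \Defn{primitive} if $\ell(\Z^d)=\Z$. For an
integral functional $\ell$ and $v\in\Z^d\cap\ker\ell$, the \Defn{shear}
$x\mapsto x+\ell(x)v$ is unimodular. Shears will serve two purposes. Away from
points of small denominator they imitate translations, and near such points they
compress cones.

\subsection{Half-open cylinders}\label{ssec:cyl}

Let $\Q_M$ be the set of rational numbers with denominator at most $M$. For a
half-open interval $I$, the slab $\ell^{-1}(I)$ is a half-open cylinder over the
hyperplane $\ker\ell$. It is preserved by all shears along $\ker\ell$, so the
slabs of a partition can be sheared independently of each other.

\begin{lem}\label{lem:shear}
Let $\ell$ be primitive and $\eps>0$. There is an $M$ with the following
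property. If $\tau\in\R^d$ satisfies $\ell(\tau)\in\Z$ and $A$ is a polyhedral set
with $\ell(\cl A)\cap\Q_M=\varnothing$, then $A$ has an embedding $\psi$ with
\[
    \|\psi(x)-x-\tau\| \ < \ \eps \qquad\text{for all } x\in A.
\]
\end{lem}
\begin{proof}
Let $b_1,\dots,b_{d-1}$ be a basis of the lattice $\Lambda=\Z^d\cap\ker\ell$, and
choose $M>\eps^{-1}\sum_i\|b_i\|$. If $t\in\R\setminus\Q_M$, then every real number
is within $1/M$ of $\Z+t\Z$. Hence every point of $\ker\ell$ is at distance less
than $\eps$ from $\Lambda+t\Lambda$. Fix $z\in\Z^d$ with $\ell(z)=\ell(\tau)$. For
each $t\in\ell(\cl A)$ we find $v_t,w_t\in\Lambda$ and an open interval
$I_t\ni t$ such that
\[
    \|s v_t+w_t+z-\tau\| \ < \ \eps \qquad\text{for all } s\in I_t.
\]
The map $g_t(x):=x+\ell(x)v_t+w_t+z$ is unimodular and satisfies the required
estimate on $\ell^{-1}(I_t)$.

The set $\ell(\cl A)$ is compact. So for a large integer $q$, each interval
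$I=[\frac jq,\frac{j+1}q)$, $j\in\Z$, that meets it is contained in some $I_t$.
Choose one such $t$ for each $I$ and put $\psi=g_t$ on $A\cap\ell^{-1}(I)$. Every
$g_t$ maps $\ell^{-1}(I)$ onto $\ell^{-1}(I+\ell(\tau))$. These half-open
cylinders are pairwise disjoint, and hence $\psi$ is injective.
\end{proof}

For an integer $m\ge2$, consider the primitive functionals
\[
    \ell^m_i(x) \ := \ x_i+m\,x_{i+1}, \qquad i=1,\dots,d,
\]
with indices modulo $d$. They are linearly independent, because the eigenvalues
of their matrix are $1+m\omega$ with $\omega^d=1$.

\begin{lem}\label{lem:cubes}
Let $A,B$ be polyhedral sets with $\vol(A)<\vol(B)$. For every sufficiently large
$m$ there is an $M$ such that a polyhedral set $A'\subseteq A$ embeds into $B$
whenever $\ell^m_i(\cl A')\cap\Q_M=\varnothing$ for some $i$.
\end{lem}
\begin{proof}
Choose $\lambda>1$ with $\lambda^d\vol(A)<\vol(B)$. For small rational $\eta>0$,
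the number of half-open cubes $C=\eta(z+[0,1)^d)$, $z\in\Z^d$, that meet $A$ is
at most the number of cubes $\lambda\eta(z+[0,1)^d)$ contained in $B$. Assign to
each $C$ its own cube $C'$ of the second kind. Let $\tau_C$ be the vector from
the center of $C$ to the center of $C'$, and put $\eps=(\lambda-1)\eta/4$. Every
point at distance less than $2\eps$ from $C+\tau_C$ lies in $C'$.

Let $m>1/\eps$, and let $M$ be large enough for Lemma~\ref{lem:shear} to apply to
$\eps$ and all of $\ell_1^m,\dots,\ell_d^m$. Given $A'$ and $i$, change the
$(i+1)$-st coordinate of $\tau_C$ by less than $\eps$ so that $\ell_i^m$ takes an
integer value on it. Lemma~\ref{lem:shear} then embeds $A'\cap C$ into $C'$. The
cubes $C$ are pairwise disjoint, and so are the cubes $C'$.
\end{proof}

Using all $d$ functionals, we can shrink the exceptional hyperplanes to finitely
many points.

\begin{prop}\label{prop:pack}
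Let $A,B$ be polyhedral sets with $\vol(A)<\vol(B)$. There is an $N$ such that
every polyhedral set $A'\subseteq A$ with $\cl A'\cap\Sigma_N=\varnothing$ embeds
into $B$.
\end{prop}
\begin{proof}
Partition $B$ into polyhedral sets $B_0,B_1,\dots,B_d$ of positive volume with
$\vol(B_0)>\vol(A)$. Apply Lemma~\ref{lem:cubes} to $A$ and $B_0$, with $i=1$.
Only finitely many of the exceptional hyperplanes meet $\cl A$. Let $A_1$ be the
intersection of $A$ with thin open rational slabs around them, so thin that
$\vol(A_1)<\vol(B_i)$ for $i=1,\dots,d$. Then $A\setminus A_1$ embeds into $B_0$.

Next, choose $m$ and $M$ such that the conclusion of Lemma~\ref{lem:cubes} holds
for all the pairs $(A_1,B_i)$, $i=1,\dots,d$. The sets
$O_i=\{x:\ell_i^m(x)\notin\Q_M\}$ are open. By Cramer's rule, a point outside
$O_1\cup\dots\cup O_d$ has denominator at most
$N:=M!\,|\det(\ell_1^m,\dots,\ell_d^m)|$. If $\cl A'$ misses $\Sigma_N$, it is
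therefore covered by the $O_i$. Cutting along a fine grid of half-open cubes, we
partition $A'\cap A_1$ into polyhedral sets $A'_1,\dots,A'_d$ with
$\cl A'_i\subset O_i$. Now $A'_i$ embeds into $B_i$, and $A'\setminus A_1$ embeds
into $B_0$.
\end{proof}

\subsection{Half-open cones}\label{ssec:cones}

It remains to deal with neighborhoods of finitely many rational points. The next
lemma shows that solid angles present no obstruction.

\begin{lem}\label{lem:cone}
Let $x$ be a rational point, and let $C$ be a $d$-dimensional cell with a vertex
$y$ of the same denominator. Then $x$ has a polyhedral neighborhood $W$ such that
$W\setminus\{x\}$ embeds into $C$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:denom}(i) we may assume $x=y$. Let $n$ be the denominator of
$y$. Near $y$ the cell $C$ agrees with $y+U$, where $U$ is an open convex cone and
$0\notin U$.

The set of functionals that take both signs on $U$ is open and closed under
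negation, and it is nonempty because $d\ge2$. It thus contains a basis together
with its negative. After perturbing and rescaling these, we obtain integral,
pairwise non-proportional functionals $\ell_1,\dots,\ell_{2d}$ in this set and a
constant $c>0$ with $\max_j\ell_j(w)\ge c\|w\|$ for all $w$. Each hyperplane
$\ker\ell_j$ meets $U$. Choose an integer vector $v_j\in U\cap\ker\ell_j$ that
lies in none of the other kernels. The $v_j$ span distinct rays, so there are
pairwise disjoint open cones $U_j\subseteq U$ with $v_j\in U_j$.

The half-open cones
\[
    H_j \ := \ \{w\ne0 \ : \ \ell_j(w)>\ell_i(w)\text{ for } i<j,\ \
    \ell_j(w)\ge\ell_i(w)\text{ for } i>j\}
\]
partition $\R^d\setminus\{0\}$. For an integer $k\ge1$ define
\[
    g_j(y+w) \ := \ y+w+kn\,\ell_j(w)\,v_j .
\]
This map is unimodular since $n\ell_j(y)\in\Z$. For $w\in H_j$, the vector
$g_j(y+w)-y$ is a positive multiple of $v_j+w/(kn\ell_j(w))$, which is within
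$1/(knc)$ of $v_j$. Hence $g_j(y+H_j)\subseteq y+U_j$ for large $k$. Fix such a
$k$. As every $g_j$ fixes $y$, any sufficiently small rational cube $W$ centered
at $y$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
We first set aside a polyhedral set $B_1\subseteq B$ with
$\vol(B_1)<\vol(B)-\vol(A)$ such that every denominator that occurs in
$\cl\inte B$ also occurs in $\cl\inte B_1$. To do so, take a small
$d$-dimensional cell in $B$. By Lemma~\ref{lem:denom}(ii) it misses only finitely
many denominators. For each missing denominator that occurs in $\cl\inte B$, add
a small cell given by $(*)$.

Let $N$ be given by Proposition~\ref{prop:pack} for $A$ and $B\setminus B_1$, and
let $x_1,\dots,x_s$ be the points of $\cl A\cap\Sigma_N$. By (b) and $(*)$ there
are pairwise disjoint $d$-dimensional cells $C_1,\dots,C_s\subseteq B_1$ such that
$C_i$ has a vertex with the same denominator as $x_i$. Lemma~\ref{lem:cone} gives
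polyhedral neighborhoods $W_i$ of $x_i$ such that $W_i\setminus\{x_i\}$ embeds
into $C_i$. We shrink them to be pairwise disjoint. The closure of
$A\setminus\bigcup_iW_i$ misses $\Sigma_N$, so this set embeds into
$B\setminus B_1$.

Together, these maps embed $A\setminus\Sigma_N$ into $B$. The image misses
$\Sigma_N$, because denominators are preserved. By (a) and
Lemma~\ref{lem:denom}(i), the finite set $A\cap\Sigma_N$ embeds into
$B\cap\Sigma_N$.
\end{proof}

\subsection{The combinatorially positive cone}\label{ssec:positive}

Let $\Pi$ be the abelian group generated by symbols $\Cls{A}$ for polyhedral sets
$A$, subject to $\Cls{A\uplus B}=\Cls{A}+\Cls{B}$ and $\Cls{g(A)}=\Cls{A}$ for
$g\in G$. By Volland's theorem~\cite{Volland}, every valuation on rational
polytopes has the inclusion-exclusion property, and so extends additively to
polyhedral sets. Hence the homomorphisms $\Pi\to\R$ are the $G$-invariant real
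valuations on rational polytopes. Examples are $\vol$ and the $\D_n$. As
in~\cite{JS17,JS18}, the \Defn{combinatorially positive cone}
$\mathcal{C}\subset\Pi$ is the monoid generated by the classes of cells, and a
valuation is \Defn{combinatorially positive} if it is nonnegative on
$\mathcal{C}$.

\begin{cor}\label{cor:cone}
A class $z\in\Pi$ with $\vol(z)>0$ lies in $\mathcal{C}$ if and only if
$\D_n(z)\ge0$ for all $n$.
\end{cor}
\begin{proof}
Necessity is clear. Using lattice translations to make sets disjoint, write
$z=\Cls{B}-\Cls{A}$. After adding a distant unit lattice cube to both $A$ and
$B$, condition (b) holds. Theorem~\ref{thm:embed} gives an embedding
$\psi:A\to B$, and $z=\Cls{B\setminus\psi(A)}$.
\end{proof}

The dual statement is the following. For countably additive measures on the
torus $\R^d/\Z^d$, the corresponding classification is due to
Burger~\cite{Burger}.

\begin{cor}\label{cor:Hadwiger}
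The combinatorially positive $G$-invariant real valuations on rational polytopes
in $\R^d$ are precisely
\[
    c_0\vol+\sum_{n\ge1}c_n\D_n
    \qquad\text{with } c_0,c_1,\ldots\ge0 \text{ and } \sum_{n\ge1}c_nn^d<\infty.
\]
\end{cor}
\begin{proof}
These sums converge and are combinatorially positive. Conversely, let $\phi$ be
combinatorially positive and invariant, and let $c_n$ be its value on a point of
denominator $n$. By positivity, $\sum_nc_n\D_n(A)\le\phi(A)$ for every polyhedral
set $A$, so $\sum_n c_nn^d<\infty$ by~\eqref{eqn:asymp}. The valuation
$\phi'=\phi-\sum_nc_n\D_n$ is combinatorially positive and vanishes on points.

Let $C=[0,1)^d$ and $c_0=\phi'(C)$. If $k,m$ are positive integers with
$m\vol(A)<k$, then by Lemma~\ref{lem:denom}(ii) and Corollary~\ref{cor:cone} the
class $k\Cls{C}-m\Cls{A}$ lies in $\mathcal{C}$ after finitely many points are
added. Hence $\phi'(A)\le c_0\vol(A)$. The same bound holds for the complement of
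$A$ in a large union of lattice translates of $C$, which forces equality.
\end{proof}

\section{Ehrhart equivalence and equidecomposability}\label{sec:decomp}

\subsection{Countably many cells}\label{ssec:countable}

We prove Theorem~\ref{thm:countable} by applying Theorem~\ref{thm:embed} back and
forth. This way of passing from strict comparison to equality is familiar from
the work of Glasner and Weiss~\cite{GW} on Cantor minimal systems. The additional
difficulty here is that a bounded set has only finitely many points of each
denominator, so condition (b) could fail after finitely many steps. We therefore
reserve one point of each large denominator and never use up all the room around
it.

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
A countable decomposition preserves the volume and all $\D_n$. Conversely, assume
that these agree for $A$ and $B$. Having positive volume, both sets contain
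$d$-dimensional cells. Fix rational points $y\in\inte A$ and $y'\in\inte B$. By
Lemma~\ref{lem:denom}(ii) there are an $N$ with $y,y'\in\Sigma_N$ and, for all
$n>N$, points $y_n\in\inte A$ and $y'_n\in\inte B$ of denominator $n$ such that
$y_n\to y$ and $y_n'\to y'$. The sets
\[
    Z \ := \ \Sigma_N\cup\{y_n:n>N\}
    \qquad\text{and}\qquad
    Z' \ := \ \Sigma_N\cup\{y'_n:n>N\}
\]
are closed, and the points $y_n$ and $y_n'$ are isolated in them. The countable
sets $A\cap Z$ and $B\cap Z'$ have the same number of points of each denominator.
We match them point by point using Lemma~\ref{lem:denom}(i).

The remainders $A^*=A\setminus Z$ and $B^*=B\setminus Z'$ have the same volume and
the same numbers $\D_n$. The complement of $Z$ is a countable union of closed
rational cubes. Hence $A^*$ is the union of polyhedral sets
$S_1\subseteq S_2\subseteq\cdots$ whose closures miss $Z$. Likewise, $B^*$ is the
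union of polyhedral sets $T_1\subseteq T_2\subseteq\cdots$ whose closures miss
$Z'$.

A set \Defn{leaves room} at a point $p$ if it is disjoint from some
$d$-dimensional cell with vertex $p$. This property persists when we add a set
whose closure misses $p$. Call an embedding $\psi$ of a polyhedral set
$X\subseteq A^*$ onto $Y\subseteq B^*$ \Defn{admissible} if $X$ leaves room at
every $y_n$ and $Y$ leaves room at every $y_n'$. We claim that, for every $j$, an
admissible $\psi$ extends to an admissible embedding of $X\cup S_j$.

Put $R=S_j\setminus X$. The set $X\cup S_j$ leaves room at every $y_n$. In
particular, its complement in $A$ has positive volume, so
\[
    \vol(R) \ < \ \vol(A^*\setminus X) \ = \ \vol(B^*\setminus Y).
\]
Thus $\vol(R)<\vol(T_i\setminus Y)$ for some $i$. By Lemma~\ref{lem:denom}(ii),
the inequality
\begin{equation}\label{eqn:counts}
    \D_n(R) \ \le \ \D_n(T_i\setminus Y)
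\end{equation}
holds for all but finitely many $n$. Since
$\D_n(R)\le\D_n(A^*\setminus X)=\D_n(B^*\setminus Y)<\infty$, we can increase $i$
so that it holds for all $n$.

Let $J$ be the finite set of denominators $n>N$ that do not occur in
$\inte(T_i\setminus Y)$. Let $n\in J$. The point $y'_n$ is interior to $B$ and
isolated in $Z'$, and $Y$ leaves room at it. By $(*)$ there are two disjoint
$d$-dimensional cells $C_n,C_n'\subseteq B^*\setminus Y$ with vertex $y'_n$ whose
closures meet $Z'$ only in $y_n'$. Define
\[
    R' \ := \ (T_i\setminus Y)\cup\bigcup_{n\in J}C_n \ \subseteq \ B^*\setminus Y.
\]
Every denominator $n>N$ occurs in $\cl\inte R'$, and no denominator $n\le N$
occurs in $\cl R$. Together with~\eqref{eqn:counts}, this shows that
Theorem~\ref{thm:embed} applies, and $R$ embeds into $R'$. For $n\in J$, the set
$Y\cup R'$ leaves room at $y_n'$ because it misses $C_n'$ near $y_n'$. For
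$n\notin J$, it leaves room because $y'_n\notin\cl R'$. This proves the claim.

By symmetry, an admissible embedding also has an admissible extension whose image
contains $T_j$. Start with the empty map and extend it successively to cover
$S_1,T_1,S_2,T_2,\dots$. The union of these embeddings is a bijection
$A^*\to B^*$, and each step contributes finitely many cells.
\end{proof}

For polytopes that are not full-dimensional, there is one further invariant.

\begin{cor}\label{cor:lowdim}
Two rational polytopes $P,Q\subset\R^d$ of dimension $k\ge2$ are countably
equidecomposable if and only if they are Ehrhart equivalent and their affine
hulls are equivalent under $G$.
\end{cor}
\begin{proof}
A countable partition of $P$ contains a cell of dimension $k$, and the map that
moves this cell identifies the affine hulls. Conversely, we may assume that $P$
and $Q$ have the same affine hull $F$. The integer points in the linear span of
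$F\times\{1\}$ form a direct summand $\Lambda$ of $\Z^{d+1}$. It has a basis
$b_0,b_1,\dots,b_k$ with last coordinates $q,0,\dots,0$ for some $q\ge1$. The map
$u\mapsto\frac1q(b_0+\sum_iu_ib_i)$ identifies $\R^k$ with $F\times\{1\}$ and
multiplies denominators by $q$. A unimodular map of $\R^k$ induces an
automorphism of $\Lambda$ that preserves the last coordinate. Extended by the
identity on a complement of $\Lambda$, it defines an element of $G$. Now apply
Corollary~\ref{cor:TW} in $\R^k$.
\end{proof}

\subsection{Finitely many arbitrary pieces}\label{ssec:finite}

The proof of Theorem~\ref{thm:finite} turns an isoperimetric inequality into a
bounded flow, and the flow into a decomposition. This strategy follows
Whyte~\cite{Whyte} and Marks and Unger~\cite{MU}. Expansion was used to construct
equidecompositions by Grabowski, M\'ath\'e, and Pikhurko~\cite{GMP}. In our
setting the flow must stay away from the denominators that $K$ misses, and
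Proposition~\ref{prop:pack} makes this possible.

Let $\Gamma=\GL_d(\Z)$ act on the torus $\T=\R^d/\Z^d$. We identify $\T$ with
$[0,1)^d$ when speaking of polyhedral subsets. The points of denominator $n$ form
one finite orbit. The orbit of an irrational point is infinite, since multiples
of an irrational coordinate can be added to another coordinate. The next lemma
collects known facts.

\begin{lem}\label{lem:expand}
There are a finite symmetric set $F\subset\Gamma$ and a constant $h>0$ such that
\[
    |\{(x,\gamma)\in S\times F:\gamma x\notin S\}| \ \ge \ h|S|
\]
for every orbit $O\subset\T$ and every finite $S\subseteq O$ with $|S|\le|O|/2$.
\end{lem}
\begin{proof}
For $d\ge3$ the group $\Gamma$ has Kazhdan's property (T);
see~\cite[Ch.~3]{Lubotzky}. That is, there are a finite symmetric $F$ and
$\kappa>0$ with $\sum_{\gamma\in F}\|\gamma v-v\|_2^2\ge\kappa\|v\|_2^2$ for every
vector $v$ that is orthogonal to the invariant vectors of a unitary
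representation. Apply this in $\ell^2(O)$ to the component $v$ of $\mathbf{1}_S$
orthogonal to the invariant vectors, for which $\|v\|_2^2\ge|S|/2$.

For $d=2$, Selberg's theorem gives the same inequality, uniformly in $n$, for the
representations of $\SL_2(\Z)$ that factor through $\SL_2(\Z/n\Z)$;
see~\cite[Ch.~4]{Lubotzky}. This covers the finite orbits, on which $\SL_2(\Z)$
is transitive. For the infinite orbits, add to $F$ two free generators of a free
subgroup $H\subset\SL_2(\Z)$ and their inverses. If $\gamma\in H$ fixes an
irrational point of $\T$, then $\det(\gamma-1)=0$, so $\gamma$ is unipotent. A
group of unipotent $2\times2$ matrices is abelian, and hence the stabilizer in
$H$ is cyclic. The Schreier graph of the $H$-orbit is therefore $4$-regular with
at most one cycle. A finite set $S$ of irrational points thus spans at most $|S|$
edges, and at least $2|S|$ edges leave it.
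\end{proof}

Let $Z\subset\T$ be a finite $\Gamma$-invariant set. For rational $\eps>0$, let
$U_\eps$ be its open $\eps$-neighborhood and put $X_\eps=\T\setminus U_\eps$.

\begin{lem}\label{lem:thick}
For every sufficiently small rational $\eps>0$ there is a finite symmetric set
$F'\subset\Gamma$ with the following property. For $S\subseteq X_\eps$ let
\[
    \partial S \ := \ \{(x,\gamma)\in S\times F':\gamma x\in X_\eps\setminus S\}.
\]
Then $|S|\le(1+2/h)|\partial S|$ for every orbit $O$ and every finite
$S\subseteq O\cap X_\eps$ with $|S|\le|O|/2$.
\end{lem}
\begin{proof}
Fix an integer $r\ge2|F|/h$ and a rational $\delta>0$ with
$r\vol(U_\delta)<\vol(X_\delta)$. Let $N$ be given by
Proposition~\ref{prop:pack} for the union of $r$ disjoint lattice translates of
$U_\delta$ and the target $X_\delta$. Consider the polyhedral set
\[
    Y \ := \ \{x\in X_\eps:\gamma x\in U_\eps\text{ for some }\gamma\in F\}.
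\]
It is contained in $U_{c\eps}\setminus U_\eps$ for a constant $c$ that depends
only on $F$. For small $\eps<\delta$ we thus have $Y\subseteq U_\delta$ and
$\cl Y\cap\Sigma_N=\varnothing$. Hence there are embeddings
$\psi_1,\dots,\psi_r:Y\to X_\delta\subseteq X_\eps$ with disjoint images. Let
$F'\supseteq F$ be a finite symmetric set that contains the linear parts of all
the maps involved.

Lemma~\ref{lem:expand} gives $h|S|\le|\partial S|+|F|\,|S\cap Y|$. The points
$\psi_i(x)$ with $x\in S\cap Y$ are distinct, and each of them lies in $S$ or is
of the form $\gamma x$ with $(x,\gamma)\in\partial S$. So
$r|S\cap Y|\le|S|+|\partial S|$. The two inequalities yield
$h|S|\le|\partial S|+\frac h2(|S|+|\partial S|)$, which is the claim.
\end{proof}

Let $[A]$ denote the class of a bounded set $A$ under $G$-decompositions with
finitely many arbitrary pieces. With disjoint union, these classes form Tarski's
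\Defn{type semigroup}. We write $\alpha\le\beta$ if $\beta=\alpha+\delta$ for
some $\delta$. We need the classical cancellation law: if $k\alpha=k\beta$ for
some integer $k\ge1$, then $\alpha=\beta$; see~\cite[Ch.~10]{Wagon}.

By means of lattice translations, $[A]$ depends only on the multiplicity function
$m_A(x):=|A\cap(x+\Z^d)|$ on $\T$. This defines a class $[f]$ for every bounded
$f:\T\to\Z_{\ge0}$, with $[f+f']=[f]+[f']$ and $[f\circ\gamma]=[f]$ for
$\gamma\in\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Assume that $\D_n(K)=\D_n(L)$ for all $n$. Let $Z\subset\T$ be the set of rational
points whose denominator does not occur in $K$. It is $\Gamma$-invariant, and it
is finite by Lemma~\ref{lem:denom}(ii). The images of $K$ and $L$ in $\T$ are
compact and miss $Z$. Choose $\eps$ so small that $X:=X_\eps$ contains both images
and Lemma~\ref{lem:thick} applies.

The body $K$ contains a $d$-dimensional rational polytope $P$ in which every
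denominator of $K$ occurs: take the convex hull of a small simplex and finitely
many further points. By Lemma~\ref{lem:denom}(ii) and Theorem~\ref{thm:embed},
$X$ embeds into the union of sufficiently many disjoint lattice translates of $P$.
The same applies to $L$, and hence
\begin{equation}\label{eqn:cover}
    [X]\le k_0[K] \qquad\text{and}\qquad [X]\le k_0[L]
    \qquad\text{for some } k_0\ge1.
\end{equation}

The function $u=m_K-m_L$ is bounded, vanishes outside $X$, and sums to zero on
every finite orbit. We claim that there is an integer $c$ such that
\begin{equation}\label{eqn:cut}
    \Bigl|\sum_{x\in S}u(x)\Bigr| \ \le \ c\,|\partial S|
    \qquad\text{for all finite } S\subseteq X.
\end{equation}
It suffices to consider sets $S$ contained in one orbit $O$. If $|S|>|O|/2$, we
replace $S$ by $(O\cap X)\setminus S$, which changes neither side. Now
Lemma~\ref{lem:thick} gives the claim.

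Consider the directed graph on $X$ with an arc of capacity $c$ from $x$ to
$\gamma x$ whenever $\gamma\in F'$ and $x,\gamma x\in X$. By Gale's
theorem~\cite{Gale}, a finite network with integral capacities and integral
supplies of sum zero has an integral flow that meets the supplies, provided that
no vertex set has a supply exceeding its outgoing capacity. Given a finite set
$S_0\subseteq X$, contract $X\setminus S_0$ to one vertex with supply
$-\sum_{x\in S_0}u(x)$. By~\eqref{eqn:cut} and the symmetry of $F'$, there is an
integral flow with net outflow $u$ on $S_0$. The graph has bounded degree, so
Tychonoff's theorem yields such a flow on all of $X$. That is, there are
functions $f_\gamma:\T\to\{0,\dots,c\}$, vanishing outside $X$, with
\[
    m_K+\sum_{\gamma\in F'}f_\gamma\circ\gamma^{-1}
    \ = \ m_L+\sum_{\gamma\in F'}f_\gamma .
\]

Put $\theta=\sum_\gamma[f_\gamma]$. Then $[K]+\theta=[L]+\theta$, and by
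induction $k[K]+\theta=k[L]+\theta$ for all $k$. Since $\theta\le c|F'|\,[X]$,
it follows from~\eqref{eqn:cover} that $k[K]=\theta+\alpha$ and
$k[L]=\theta+\beta$ for some $k\ge1$ and some classes $\alpha,\beta$. Therefore
\[
    2k[K] \ = \ k[K]+\theta+\alpha \ = \ k[L]+\theta+\alpha \ = \ k[L]+k[K],
\]
and in the same way $2k[L]=k[K]+k[L]$. The cancellation law gives $[K]=[L]$.
\end{proof}

\end{document}
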